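\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bM}{\bar{\mathcal{M}}}
\newcommand{\bU}{\bar{\mathcal{U}}}
\newcommand{\bW}{\bar{W}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{Half-cylinders and the Floer homotopy type of the cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed oriented manifold. R. Cohen showed, under two gluing assumptions, that the Floer homotopy type of $T^*M$ is the suspension spectrum of the free loop space of $M$. We give a direct proof. The broken Floer half-cylinders leaving a periodic orbit form a contractible Hilbert manifold with corners, and contractibility frames the Floer flow category. Those half-cylinders that satisfy the Legendre boundary condition of Abbondandolo and Schwarz form a framed submanifold of the cell of the orbit. The Pontrjagin--Thom collapse along these submanifolds is the equivalence. The proof uses no Morse flow category, no gluing theorem for index bundles, and no prior computation of Floer homology. The one gluing theorem it needs is proved in the last section.
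\end{abstract}

\tableofcontents

\section*{Introduction}

Viterbo's theorem \cite{Vi,SW,AS06} identifies the Floer homology of the cotangent bundle of a closed oriented manifold $M$ with the homology of the free loop space $LM$. Cohen \cite{Co} lifted this to stable homotopy theory. He applied the construction of Cohen, Jones and Segal \cite{CJS} to the moduli spaces of Floer cylinders and identified the resulting spectrum, assuming two gluing statements. Our purpose is to give a simpler proof, which also assumes neither statement.

Give $M$ a Riemannian metric, and let $L:S^1\times TM\to\R$ be a smooth Lagrangian with nondegenerate $1$-periodic orbits such that
\[
\nabla_{vv}L\geq \ell_0 I,\qquad |\nabla_{vv}L|\leq \ell_1,\qquad |\nabla_{qv}L|\leq \ell_1(1+|v|),\qquad |\nabla_{qq}L|\leq \ell_1(1+|v|^2)
\]
for some $\ell_0,\ell_1>0$. Let $H(t,q,p)=\max_v\,(p(v)-L(t,q,v))$. These are the Hamiltonians for which the equivalence is proved in \cite[\S3]{Co}. Let $J$ be a generic time-dependent compatible almost complex structure, uniformly close to the one defined by the metric. For $1$-periodic orbits $x,y$ of $H$, write $\bM(x,y)$ for the space of broken Floer cylinders from $x$ to $y$, and $\mu$ for the Conley--Zehnder index.

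\begin{theorem}\label{thm:frame}
The spaces $\bM(x,y)$ are compact smooth manifolds with corners. They form a flow category, which is framed by the vertical polarization of $T^*M$. Its realization $Z(T^*M)$ is a CW spectrum with one cell of dimension $\mu(x)$ for each orbit $x$. The cellular chain complex is the Floer complex, with signs given by the framing.
\end{theorem}

\begin{theorem}\label{thm:main}
There is a homotopy equivalence of spectra $\Phi: Z(T^*M)\to\Sigma^\infty(LM_+)$.
\end{theorem}

In \cite{Co} the framing is described by a null homotopy of the polarization class, through diagrams that commute up to homotopy. We give it its now standard meaning, in terms of Cauchy--Riemann operators with Lagrangian boundary conditions; see the end of Section 2. When $w_2(M)$ is nonzero on tori, the resulting signs differ from those of the usual coherent orientations, and this correction is necessary \cite{Kr,AS14}.

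Here is the idea. Let $\bW(x)$ be the space of broken negative half-cylinders asymptotic to $x$, with no boundary condition. Its interior contracts by translation, and its faces are the products $\bM(x,y)\times\bW(y)$. These two facts give the framings. Inside $\bW(x)$, the condition that the boundary loop be the Legendre transform of its projection to $M$ cuts out a compact manifold $\bU(x)$ of dimension $\mu(x)$. It embeds in the cell of $x$ with framed normal bundle, and it maps to $LM$. This defines $\Phi$. On $\bU(x)$ the Lagrangian action has a single, nondegenerate, absolute maximum. Hence $\Phi$ has degree $\pm1$ on each cell of the action filtration.

Earlier proofs take longer routes. Cohen compares the Floer flow category with a Morse flow category on $LM$ through mixed moduli spaces. He then invokes the identification of the Morse homotopy type and the chain isomorphism of \cite{AS06}. C\^ot\'e and Kartal \cite{CK}, for stably framed $M$, map to $LM$ using half-cylinders with boundary on the zero section, and conclude by Abouzaid's proof of the homological theorem \cite{Ab}. Blakey \cite{Bl} treats all closed $M$, using Morse flow categories of finite dimensional approximations to $LM$ and the formalism of \cite{AB}. These last two papers, which also prove equivariant and $MU$-linear results respectively, build on Large's smooth structures and gluing of index bundles \cite{La}. Here the homological theorem is a consequence, and the other intermediate constructions do not appear.

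Several ingredients are borrowed. The interiors of the $\bU(x)$ are the reduced unstable manifolds of Abbondandolo and Schwarz \cite{AS15}, who used them and their action estimate to construct a chain isomorphism. Proposition \ref{prop:criterion} is a form of the relative module and filtration argument that \cite{CK} applies to Morse--Bott functions. Framing by a contractible space of abstract caps is due to Large \cite{La} (see \cite[\S8.5]{PS}), and framing the zero set of a Fredholm map goes back to \cite{ET}. Our embeddings follow \cite{Lau,LS}. Hilbert manifolds of trajectories with free ends appear in \cite{KM,Li}, and the gluing coordinate $1/T$ and the type of estimate behind it come from \cite{FOOO}. What we add is the use of $\bW(x)$ as the single source of the corner structures, the framings and the map $\Phi$.

Section 1 gives a criterion for the realization of a flow category to be a suspension spectrum. Section 2 constructs the framings and proves Theorem \ref{thm:frame}. Section 3 proves Theorem \ref{thm:main}. Section 4 proves the gluing theorem, and a reader who grants gluing, as \cite{Co} does, may omit it.

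\section{The homotopy theory}

\subsection{Framed flow categories}

We recall the construction of \cite{CJS} in the form of \cite[\S1]{Co}, with strict compatibility as in \cite{LS}. For integers $m>k$, let $\JJ(m,k)$ be the orthant with coordinates $t_j\geq0$, $k<j<m$. Its face $\{t_j=0\}$ is $\JJ(m,j)\times\JJ(j,k)$.

A \emph{flow category} $\cC$ has a set of objects, an integer valued index $\mu$, and for $x\neq y$ a compact smooth manifold with corners $\bM(x,y)$ of dimension $\mu(x)-\mu(y)-1$. Composition is associative. For $\mu(y)<j<\mu(x)$ it identifies $\coprod_{\mu(z)=j}\bM(x,z)\times\bM(z,y)$ with a face of $\bM(x,y)$, called \emph{face $j$}. A point at which $r$ corner coordinates vanish lies on exactly $r$ of these faces.

\begin{definition}\label{def:emb}
A \emph{framed embedding} of a finite flow category is a collection of open embeddings
\[
e_{xy}:\bM(x,y)\times\R^N\longrightarrow\R^N\times\JJ(\mu(x),\mu(y))
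\]
with the following properties.
\begin{enumerate}
\item The preimage of $\{t_j=0\}$ is the product of face $j$ with $\R^N$.
\item The images of $e_{xy}$ and $e_{xy'}$ are disjoint if $y\neq y'$ have the same index.
\item $e_{xz}(u\circ v,w)=(e_{xy}\times\mathrm{id})(u,e_{yz}(v,w))$ for $u\in\bM(x,y)$ and $v\in\bM(y,z)$.
\end{enumerate}
\end{definition}

Suppose $\mu\geq0$, and put $C_x=\R^N\times\JJ(\mu(x),-1)$. The one point compactification $C_x^+$ is a cell of dimension $N+\mu(x)$. The maps $e_{xy}\times\mathrm{id}$ embed $\coprod_{\mu(y)=j}\bM(x,y)\times C_y$ as an open subset of the face $\{t_j=0\}$ of $C_x$. Attach this face to $\bigvee_{\mu(y)=j}C_y^+$ by projecting the open subset to the $C_y$ and sending its complement to the base point. By (1) and (3) these attaching maps agree where faces meet, so they define a based CW complex $|\cC|$. The incidence number of $x$ and $y$ is the signed count of $\bM(x,y)$. The \emph{realization} is $Z(\cC)=\Sigma^{-N}\Sigma^\infty|\cC|$.

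Now let $\cC$ be a union of finite full subcategories $\emptyset=\cC_0\subset\cC_1\subset\cdots$, such that every nonidentity morphism from an object of $\cC_i$ ends in $\cC_{i-1}$. A \emph{framing} of $\cC$ is a framed embedding of each $\cC_i$ whose restriction to $\cC_{i-1}$ is isotopic to a suspension of the previous one. An isotopy gives a complex with cells $C_x\times[0,1]$ that contains both realizations as deformation retracts. So there are maps $Z(\cC_{i-1})\to Z(\cC_i)$, and $Z(\cC)$ is their telescope.

\subsection{Augmentations}

\begin{definition}
An \emph{augmentation} of $\cC$ over a space $X$ is a flow category obtained by adding one object $*$ of index $-1$, together with continuous maps $f_x$ from $\bU(x):=\bM(x,*)$ to $X$ such that $f_x(u\circ v)=f_y(v)$ on $\bM(x,y)\times\bU(y)$. A framing of the augmentation is a framing as above of the categories $\cC_i\cup\{*\}$.
\end{definition}

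Such a framing restricts to a framing of $\cC$ and orients each $\bU(x)$.

\begin{proposition}\label{prop:criterion}
Let $\cC$ have a framed augmentation over $X$, and let $X$ be a union of open sets $\emptyset=X_0\subset X_1\subset\cdots$ with $f_x(\bU(x))\subset X_i$ for $x\in\cC_i$. Suppose that for each $i$ the classes
\[
(f_x)_*[\bU(x),\p\bU(x)],\qquad x\in\cC_i\smallsetminus\cC_{i-1},
\]
form a basis of $H_*(X_i,X_{i-1})$. Then $Z(\cC)\simeq\Sigma^\infty(X_+)$.
\end{proposition}

\begin{proof}
Fix the framed embedding of $\cC_n\cup\{*\}$. The map $e_{x*}$ embeds $\bU(x)\times\R^N$ as an open subset of the cell $C_x$ itself. Define
\[
\Phi: C_x^+\longrightarrow \bU(x)_+\wedge S^N\xrightarrow{\ f_x\wedge 1\ }X_+\wedge S^N,
\]
where the first arrow is the collapse. By (1) and (3), the image of $e_{x*}$ meets $\{t_j=0\}$ in the union of the sets $\bM(x,y)\times\mathrm{im}(e_{y*})$ with $\mu(y)=j$. On such a set $f_x$ is the projection followed by $f_y$. So $\Phi$ respects the attaching maps and is defined on $|\cC_n|$.

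For $i\leq n$ it sends $|\cC_i|$ into $(X_i)_+\wedge S^N$. The collapse has degree one, so $\Phi$ sends the class of the cell $x$ to the $N$-fold suspension of $(f_x)_*[\bU(x),\p\bU(x)]$. Hence it carries a basis of $H_*(|\cC_i|,|\cC_{i-1}|)$ to a basis of $H_{*-N}(X_i,X_{i-1})$. By the five lemma, $\Phi:Z(\cC_n)\to\Sigma^\infty(X_n)_+$ is a homology isomorphism.

The same formula defines $\Phi$ throughout an isotopy, so these maps are compatible up to homotopy as $n$ grows. They give a homology isomorphism $Z(\cC)\to\Sigma^\infty(X_+)$. Both spectra are connective, so it is an equivalence.
\end{proof}

\section{The Floer theory}

\subsection{Analytic setup}

Let $\pi:T^*M\to M$ be the projection, $\cV=\ker d\pi$ the vertical bundle, and $\theta$ the Liouville form. We take $LM=H^1(S^1,M)$ and consider the action functionals
\[
\cA(z)=\int_{S^1}z^*\theta-\int_0^1H(t,z)\,dt,\qquad \cE(\gamma)=\int_0^1L(t,\gamma,\dot\gamma)\,dt .
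\]
Floer's equation is $\p_su=-\nabla\cA(u)$, that is, $\p_su-J(\p_tu-X_H)=0$. Write $D_u$ for its linearization at $u$, and $\cM(x,y)$ for the space of solutions from $x$ to $y$ modulo translation.

Let $W(x)$ be the space of solutions of class $H^2$ on $(-\infty,0]\times S^1$ that converge to $x$ as $s\to-\infty$. No boundary condition is imposed. Put
\[
\bW(x)=W(x)\ \sqcup\ \coprod_y\bM(x,y)\times W(y),
\]
with the usual topology of convergence to broken solutions, the last piece converging in $H^2_{\rm loc}$. Let $\ev:\bW(x)\to H^{3/2}(S^1,T^*M)$ take the boundary loop of the last piece.

The Legendre boundary condition is the vanishing of
\[
F(z)=\p_t(\pi\circ z)-\p_pH(t,z)\ \in\ H^{1/2}\bigl(S^1,(\pi\circ z)^*TM\bigr).
\]
This is a smooth section of a Hilbert bundle over $H^{3/2}(S^1,T^*M)$. Let $\cU(x)\subset W(x)$ and $\bU(x)\subset\bW(x)$ be the zero sets of $F\circ\ev$. They contain the stationary solution $u_x(s,t)=x(t)$. By the definition of $H$,
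\begin{equation}\label{eq:legendre}
F(z)=0\quad\Longrightarrow\quad \cA(z)=\cE(\pi\circ z).
\end{equation}

We use the following published facts, valid for $H$ and $J$ as in the introduction. The isomorphism theorems of the papers cited are not used.

\begin{enumerate}
\item[(F1)] (\cite{AS06}.) The map $x\mapsto\gamma_x=\pi\circ x$ is a bijection from the orbits of $H$ to the critical points of $\cE$. We have $\cA(x)=\cE(\gamma_x)$, and $\mu(x)$ is the Morse index of $\gamma_x$. Only finitely many orbits lie below a given action. For $u\in\cM(x,y)$ the operator $D_u$ is surjective of index $\mu(x)-\mu(y)$, and $\bM(x,y)$ is compact.

\item[(F2)] (\cite[\S\S1--2]{AS15}.) At each $u\in\cU(x)$, the linearization of $F\circ\ev$ on $\ker D_u$ is surjective and Fredholm of index $\mu(x)$. The elements of $\cU(x)$ take values in one compact set and form a relatively compact subset of $C^\infty_{\rm loc}$.

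\item[(F3)] (\cite{AS09}.) The functional $\cE$ is bounded below. It is a Lyapunov function, satisfying the Palais--Smale condition, for a smooth vector field on $LM$ whose zeros are the critical points and are hyperbolic with the same indices. Thus ordinary Morse theory applies. Let $c$ be the only critical value in $[\lambda,\lambda']$, with $\lambda<c<\lambda'$. Then $H_*(\{\cE<\lambda'\},\{\cE<\lambda\})$ is free on the critical points $\gamma$ of value $c$. The $\gamma$-coordinate of a relative cycle is its intersection number with the stable manifold $S(\gamma)$. This manifold has codimension equal to the index and lies in $\{\cE>c\}\cup\{\gamma\}$, and the Hessian of $\cE$ is nonnegative on $T_\gamma S(\gamma)$.
\end{enumerate}

\subsection{The spaces of half-cylinders}

The following theorem is proved in Section 4.

\begin{theorem}[Gluing]\label{thm:glue}
The spaces $\bM(x,y)$ have smooth structures that make them a flow category $\cC_H$. Each $\bW(x)$ is a smooth, separable, metrizable Hilbert manifold with corners. Its interior is $W(x)$, with tangent spaces $\ker D_u$. For $0\leq j<\mu(x)$, concatenation identifies $\coprod_{\mu(y)=j}\bM(x,y)\times\bW(y)$ diffeomorphically with a face of $\bW(x)$, called face $j$, and these faces cover the boundary. The map $\ev$ is smooth.
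\end{theorem}

Let $\Lambda$ be the covariant derivative of $F\circ\ev$ for the Levi-Civita connection. It is a bundle map defined on $T\bW(x)$. On a face $\bM(x,y)\times\bW(y)$ it is pulled back from $\bW(y)$, because $\ev$ is.

\begin{lemma}\label{lem:W}
\begin{enumerate}
\item[(a)] $W(x)$ is contractible.
\item[(b)] $\Lambda$ is Fredholm of index $\mu(x)$ at every point of $\bW(x)$.
\item[(c)] The spaces $\bU(x)$ and the maps $f_x=\pi\circ\ev$ form an augmentation of $\cC_H$ over $LM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The translations $u\mapsto u(\cdot-\sigma,\cdot)$, $\sigma\in[0,\infty]$, contract $W(x)$ to $u_x$.

(b) Let $u\in W(y)$. The map $\ker D_u\to H^{3/2}$, $\xi\mapsto d\pi\,\xi(0,\cdot)$, is Fredholm, since it expresses the Cauchy--Riemann boundary value problem for the totally real subbundle $\cV$. The low regularity of $u$ is harmless: in a frame of $u^*\cV$, the operator $D_u$ is a compact perturbation of one with smooth coefficients. The term $\p_pH$ of $F$ involves no derivative, so
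\begin{equation}\label{eq:Lambda}
\Lambda=(\nabla_t+1)\circ d(\pi\circ\ev)+\text{compact},
\end{equation}
and $\nabla_t+1:H^{3/2}\to H^{1/2}$ is invertible. Hence $\Lambda$ is Fredholm on $W(y)$. Its index is $\mu(y)$, by (a) and by (F2) at $u_y$. At a point of $\bW(x)$ with last piece $u$, the subspace $T_uW(y)$ has codimension $\mu(x)-\mu(y)$. This gives (b).

(c) By (F2), $F\circ\ev$ is transverse to zero on every stratum. So $\bU(x)$ is a manifold with corners of dimension $\mu(x)$, whose faces are made up of the products $\bM(x,y)\times\bU(y)$. By \eqref{eq:legendre} the energy on $\cU(x)$ is at most $\cA(x)-\inf\cE$. With the bounds in (F2) and the exactness of the symplectic form, the usual breaking argument at the negative end shows that $\bU(x)$ is compact. Finally, $f_x$ depends only on the last piece.
\end{proof}

\subsection{A framing of the moduli spaces}

Let $c_1<c_2<\cdots$ be the critical values, and let $\cC_i\subset\cC_H$ consist of the orbits of action at most $c_i$.

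\begin{proposition}\label{prop:frame}
The augmentation of Lemma \ref{lem:W} has a framing.
\end{proposition}

\begin{proof}
We use finite dimensional Euclidean spaces $E_0,E_1,\dots$, almost all zero. For $\mu(x)=m>k=\mu(y)$ put
\[
E_{xy}=E_{k+1}\oplus\cdots\oplus E_m,\qquad \EE_{xy}=E_{xy}\times\JJ(m,k),
\]
and abbreviate $E_x=E_{x*}$ and $\EE_x=\EE_{x*}$. Then $\EE_{xy}\times\EE_{yz}$ is the face $\{t_{\mu(y)}=0\}$ of $\EE_{xz}$. Call a smooth map into $\EE_{xy}$ \emph{neat} if each coordinate $t_j$ vanishes exactly on face $j$, with nonzero normal derivative there.

We treat the orbits $x$ one at a time, in order of increasing action. While treating $x$ we may enlarge $E_{\mu(x)}$, and we arrange $\dim E_{\mu(x)}\geq\mu(x)$. When this is done, the maps already built are extended by zero and the trivializations by the identity.

\medskip\noindent\emph{Step 1: a compact substitute for $\bW(x)$.}
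We construct a compact metric cone $K(x)\supset\bU(x)$ with a map to $\bW(x)$, such that the part of $K(x)$ over $\bM(x,y)\times\bW(y)$ is $\bM(x,y)\times K(y)$. Glue $\bU(x)$ and the spaces $\bM(x,y)\times K(y)$ along their common subspaces $\bM(x,y)\times\bU(y)$ and $\bM(x,z)\times\bM(z,y)\times K(y)$. The result maps to $\bW(x)$. Let $K(x)$ be the cone on it. Extend the map over the cone by first pushing into $W(x)$ along an inward vector field and then contracting $W(x)$. We pull bundles back to $K(x)$ without change of notation.

\medskip\noindent\emph{Step 2: embeddings.}
We construct neat maps $\iota_{xy}:\bM(x,y)\to\EE_{xy}$ and $\iota_x:\bW(x)\to\EE_x$ satisfying
\[
\iota_{xz}=\iota_{xy}\times\iota_{yz},\qquad \iota_x=\iota_{xy}\times\iota_y
\]
on faces. We require that the $\iota_{xy}$ embed $\coprod_{\mu(y)=k}\bM(x,y)$ for each $k$, that $\iota_x$ embed $\bU(x)$, and that $(\Lambda,d\iota_x)$ be injective over $K(x)$.

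Take the $y$ in order of decreasing index, and take $\bW(x)$ last. Each map is then prescribed on the boundary. Neat extensions exist locally, and neatness is a convex condition, so a partition of unity gives a neat extension. By induction and neatness, the three requirements hold along the boundary, and hence near it. What remains is a compact set in the interior, on which $\ker\Lambda$ is finite dimensional. As in Whitney's embedding theorem, finitely many functions supported in the interior achieve the requirements there. We add these as new coordinates in $E_{\mu(x)}$.

\medskip\noindent\emph{Step 3: trivializations.}
Let $\nu_{xy}=\mathrm{coker}\,d\iota_{xy}$, and let $\nu_x=\mathrm{coker}(\Lambda,d\iota_x)$ over $K(x)$. These are vector bundles of ranks $\dim E_{xy}$ and $\dim E_x$, the latter by Lemma \ref{lem:W}(b). By neatness, the cokernel over a face can be computed within that face. So $\nu_{xz}=\nu_{xy}\oplus\nu_{yz}$ and $\nu_x=\nu_{xy}\oplus\nu_y$ on faces. Over $\bU(x)$ the map $\Lambda$ is onto with kernel $T\bU(x)$, so there $\nu_x$ is the normal bundle of $\iota_x|_{\bU(x)}$. We construct trivializations $\phi_{xy}:E_{xy}\to\nu_{xy}$ and $\phi_x:E_x\to\nu_x$ such that, on faces,
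\begin{equation}\label{eq:mult}
\phi_{xz}=\phi_{xy}\oplus\phi_{yz},\qquad \phi_x=\phi_{xy}\oplus\phi_y .
\end{equation}

Start with any trivialization $\phi_x$ over the cone $K(x)$, and take the $y$ in order of decreasing index. Put $P=\bM(x,y)$. By the earlier stages, $\phi_{xy}$ is prescribed on $\p P$, and $\phi_x=\phi_{xy}\oplus\phi_y$ on $\p P\times K(y)$. Let $o$ be the cone point of $K(y)$. Over $P\times\{o\}$ we may regard $\phi_x$ as a trivialization of $\nu_{xy}\oplus E_y$, and on $\p P$ it is $\phi_{xy}\oplus\mathrm{id}$. The rank $d$ of $\nu_{xy}$ exceeds $\dim P$, and the pair $(GL_{d+d'}(\R),GL_d(\R))$ is $(d-1)$-connected for all $d'$. Hence $\phi_{xy}$ extends smoothly over $P$ in such a way that $\phi_x\simeq\phi_{xy}\oplus\mathrm{id}$ on $P\times\{o\}$, relative to $\p P$.

Since $K(y)$ contracts to $o$, the map
\[
\phi_x^{-1}(\phi_{xy}\oplus\phi_y):P\times K(y)\longrightarrow GL(E_x)
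\]
is then homotopic to the constant map $\mathrm{id}$, relative to $\p P\times K(y)$. The pieces of $K(x)$ already treated meet $P\times K(y)$ only in $\p P\times K(y)$. By Borsuk's homotopy extension theorem we can therefore deform $\phi_x$ over $K(x)$, keeping it fixed on those pieces, until it equals $\phi_{xy}\oplus\phi_y$ on $P\times K(y)$. After the last $y$, a small deformation fixed on all these pieces makes $\phi_x$ smooth on $\bU(x)$.

\medskip\noindent\emph{Step 4: tubes.}
Let $\iota_{x*}$ and $\phi_{x*}$ be the restrictions of $\iota_x$ and $\phi_x$ to $\bU(x)$, and now allow $y=*$. Lift each $\phi_{xy}$ to a smooth family of linear maps $\tilde\phi_{xy}(u):E_{xy}\to T\EE_{xy}$, still multiplicative on faces. This is possible by induction, because the lifts at a point form an affine space.

Once all orbits in $\cC_i$ have been treated, put $\R^N=\bigoplus_jE_j$. Write $w\in\R^N$ as $w'+w''$ with $w'\in E_{xy}$ and $w''\perp E_{xy}$. Let $h$ apply an increasing diffeomorphism $\R\to(-\epsilon,\epsilon)$ fixing $0$ to each coordinate, and set
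\[
e_{xy}(u,w)=\iota_{xy}(u)+\tilde\phi_{xy}(u)\,h(w')+w''.
\]
The $t_j$-component of $\tilde\phi_{xy}$ vanishes on face $j$, so it is bounded by a multiple of $t_j\circ\iota_{xy}$. For small $\epsilon$ the maps $e_{xy}$ are therefore open embeddings satisfying (1) and (2) of Definition \ref{def:emb}. Property (3) follows from multiplicativity. Decreasing $\epsilon$ is an isotopy, and enlarging the $E_j$ is a suspension up to isotopy. So the framed embeddings for different $i$ form a framing.
\end{proof}

This proves Theorem \ref{thm:frame}, with $Z(T^*M)=Z(\cC_H)$, once we recognize the framing. Up to trivial summands, $\nu_x$ is the negative of the index bundle of $\Lambda$. The linear homotopy that removes the compact term in \eqref{eq:Lambda} depends only on the boundary loop, so it respects the faces. Thus the index bundle of $\Lambda$ is that of the linearized Floer operator with boundary values in $\cV$. Equation \eqref{eq:mult} is then the usual recipe for the framing of the polarization $T(T^*M)=\cV\otimes\mathbb C$: one caps a trajectory from $x$ to $y$ with a half-cylinder at $y$, and trivializes the index over a contractible space of caps at $x$. The next section applies to every choice of trivializations satisfying \eqref{eq:mult}.

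\section{The Floer homotopy type and the free loop space}

\begin{lemma}\label{lem:max}
On $\bU(x)$ we have $\cE\circ f_x\leq\cA(x)$, with equality only at $u_x$. The derivative of $f_x$ at $u_x$ is injective, and the Hessian of $\cE$ at $\gamma_x$ is negative definite on its image.
\end{lemma}

\begin{proof}
By \eqref{eq:legendre}, $\cE\circ f_x=\cA\circ\ev$ on $\bU(x)$. The action strictly decreases along nonstationary solutions, which gives the first claim.

The boundary condition shows that $f_x$ is smooth as a map from $\cU(x)$ to loops of class $H^{5/2}\subset C^1$, where $\cE$ is smooth. So we may differentiate the identity twice at $u_x$. Since $\gamma_x$ and $x$ are critical points, for $\xi\in T_{u_x}\cU(x)$ we obtain
\[
d^2\cE(\gamma_x)[df_x\,\xi,\,df_x\,\xi]=\langle A\xi(0),\xi(0)\rangle_{L^2},
\]
where $A$ is the Hessian operator of $\cA$ at $x$. Now $\p_s\xi+A\xi=0$, and $\xi$ decays as $s\to-\infty$. Hence $\xi(0)$ lies in the negative spectral subspace of $A$, and it is nonzero if $\xi\neq0$. The right side is then negative.
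\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\lambda_i$ with $c_i<\lambda_i<c_{i+1}$, and put $X_i=\{\cE<\lambda_i\}$. Let $x$ have action $c_i$. By Lemma \ref{lem:max},
\[
f_x(\bU(x))\subset\{\cE<c_i\}\cup\{\gamma_x\}\subset X_i .
\]
So $f_x$ misses $S(\gamma)$ for every other critical point $\gamma$ of value $c_i$, and it meets $S(\gamma_x)$ only at the interior point $u_x$.

This intersection is transverse. Indeed, the Hessian of $\cE$ is negative definite on the image of $df_x$, which has dimension $\mu(x)$. It is nonnegative on $T_{\gamma_x}S(\gamma_x)$, which has codimension $\mu(x)$.

By (F3), the class $(f_x)_*[\bU(x),\p\bU(x)]\in H_*(X_i,X_{i-1})$ is therefore $\pm$ the basis element of $\gamma_x$. By (F1), each critical point of value $c_i$ arises from exactly one $x$. Propositions \ref{prop:frame} and \ref{prop:criterion} now give the equivalence $\Phi:Z(T^*M)\to\Sigma^\infty(LM_+)$.
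\end{proof}

\section{The gluing theorem}

\subsection{Long cylinders}

Fix an orbit $y$ and coordinates centered at $y(t)$, smooth in $t\in S^1$ and unitary at the center. Floer's equation becomes $\p_s\xi+Y(\xi)=0$, where $Y(\xi)=\alpha(t,\xi)\p_t\xi+\beta(t,\xi)$ and $Y(0)=0$. The operator $A=dY(0)$ is self-adjoint and invertible. Let $\Pi^\pm$ be its spectral projections, and let $P^\pm\subset H^{3/2}(S^1,\R^{2n})$ be their ranges, where $n=\dim M$.

A \emph{neck} of length $T<\infty$ is a solution on $[0,T]\times S^1$. A neck of length $\infty$ is a pair of solutions, one on $[0,\infty)\times S^1$ and one on $(-\infty,0]\times S^1$. The \emph{data} of a neck are $a=\Pi^+(\text{first boundary loop})$ and $b=\Pi^-(\text{last boundary loop})$. Put
\[
\|\xi\|_{k,\delta}=\sup_I\,e^{\delta\,d(I)}\|\xi\|_{H^k(I\times S^1)},
\]
where $I$ runs over the unit subintervals and $d(I)$ is the distance from $I$ to the boundary.

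\begin{lemma}\label{lem:neck}
There are $\eta>0$ and a ball $B$ about $0$ in $P^+\times P^-$ with the following properties.
\begin{enumerate}
\item[(a)] For $T\in[2,\infty]$ and $(a,b)\in B$ there is exactly one neck of length $T$ with data $(a,b)$ and $\|\xi\|_{2,0}\leq\eta$. For $T=\infty$ it decays exponentially.
\item[(b)] Near a finite value of $T$ the neck is a smooth $H^2$-valued function of $(T,a,b)$, after a reparametrization of $s$ that is smooth in $T$ and is a translation near each end.
\item[(c)] For each $R$, its restrictions to the first and last $R$ units of length are smooth $H^2$-valued functions of $(\rho,a,b)$ near $\rho=0$, where $\rho=1/T\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\delta>0$ less than the distance from $0$ to the spectrum of $A$. The linear problem $\p_s\xi+A\xi=\zeta$ with data $(a,b)$ is solved by integrating $e^{-sA}$ forwards on the positive spectral subspace and backwards on the negative one. The resulting kernel decays at an exponential rate greater than $\delta$. So the solution operator is bounded from $\|\cdot\|_{1,\delta}\times P^+\times P^-$ to $\|\cdot\|_{2,\delta}$, uniformly in $T\in[2,\infty]$. The same holds for the unweighted norms, with $0$ in place of $\delta$. Since $H^2\cdot H^1\subset H^1$ on a unit cylinder, $Y$ is smooth near $0$ in both pairs of norms, with bounds on all derivatives independent of $T$.

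For finite $T$, translate a fixed bump function of integral $1$ to a function $\chi$ supported in the middle unit interval of $[0,T]$. Consider
\[
\p_s\xi+(1+\tau\chi(s))\,Y(\xi)=0 .
\]
Its solutions are the necks of length $T+\tau$, reparametrized by a map that is a translation on each side of the support of $\chi$. For small $(\tau,a,b)$, the implicit function theorem in the weighted norms gives a solution $\xi(\tau,a,b)$. It and all its derivatives in $(\tau,a,b)$ are bounded in $\|\cdot\|_{2,\delta}$, uniformly in $T$. The theorem in the unweighted norms gives uniqueness. The same argument without $\tau$ applies to $T=\infty$. This proves (a) and (b).

Differentiating the equation gives
\[
\p_\tau\xi=-G\bigl(\chi\,Y(\xi)\bigr),
\]
where $G$ inverts the linearized equation with zero data. In the unweighted norms, $G$ and its derivatives in $(\tau,a,b)$ are uniformly bounded. By the weighted bound and the position of $\chi$, the term $\chi Y(\xi)$ and its derivatives are $O(e^{-\delta T/2})$ in $\|\cdot\|_{1,0}$. Hence the restriction $r(T,a,b)$ in (c) satisfies
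\[
\p_T^{\,j}\p_{(a,b)}^{\,k}\,r=O(e^{-\delta T/2})\qquad(j\geq1,\ k\geq0).
\]
So $r$ converges with all derivatives as $T\to\infty$, and it extends smoothly to $\rho=0$. This holds for every $R$, so by uniqueness the limit is the restriction of the neck of length $\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:glue}}

First, $D_u:H^2\to H^1$ is onto for $u\in W(y)$. To see this, extend $D_u$ to a Fredholm Cauchy--Riemann operator on the whole cylinder. By unique continuation, sections supported in $s>0$ span the cokernel. So every section on the half-cylinder has an extension in the range.

\medskip\noindent\emph{Charts.}
Let $p=(u_1,\dots,u_{k+1})\in\bW(x)$, with $u_i\in\cM(y_{i-1},y_i)$ for $i\leq k$, $y_0=x$, and $u_{k+1}\in W(y_k)$. Parametrize $u_1,\dots,u_k$ so that the numbers $\kappa_i=\cA(u_i(0,\cdot))$ are regular values. Choose $R$ so large that outside $|s|\leq R$ all the $u_i$ are halves of infinite necks, with data in $B$ and norm less than $\eta$. Consider the following unknowns, near their values at $p$:
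\begin{itemize}
\item maps $v_1,\dots,v_k$ of class $H^2$ on $[-R,R]\times S^1$, and a map $v_{k+1}$ of class $H^2$ on $[-R,0]\times S^1$;
\item parameters $(\rho_i,a_i,b_i)$ for a neck at $y_i$, $1\leq i\leq k$, and $b_0$ for a negative half-neck at $x$.
\end{itemize}
We require that each $v_i$ solve Floer's equation, that $\cA(v_i(0,\cdot))=\kappa_i$ for $i\leq k$, and that the boundary loops of the $v_i$ at $s=\pm R$ equal those of the adjacent necks. By Lemma \ref{lem:neck}(c) this is a smooth system of equations.

With all $\rho_i$ fixed at $0$, it splits into one system for each $u_i$, and we claim that each linearization is onto. Given a right hand side, subtract the image of a section with suitable values and normal derivatives at the cuts. This removes the mismatch of boundary loops and makes the remaining term $\zeta\in H^1$ vanish at the cuts. Extend $\zeta$ by zero and solve $D_{u_i}\xi=\zeta$ on the whole domain of $u_i$, using (F1) or the first paragraph of the proof. Beyond the cuts $\xi$ is a decaying solution of the homogeneous equation, so it is tangent to the family of half-necks. For $i\leq k$, adding a multiple of $\p_su_i$ adjusts the level condition. This proves the claim.

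By the implicit function theorem, the solutions near $p$ form a Hilbert manifold with corners, with corner coordinates $\rho_1,\dots,\rho_k$. Solutions with matching boundary loops join to a solution, because the equation matches their normal derivatives. So this manifold maps to $\bW(x)$.

A basic neighborhood of $p$ consists of the broken solutions that cross each level $\kappa_i$, are $H^2$-close to $u_i$ within time $R$ of that crossing and to $u_{k+1}$ on $[-R,0]$, and otherwise consist of long necks and an initial half-neck of norm less than $\eta$. The crossing times determine the $v_i$ and the $\rho_i$, and Lemma \ref{lem:neck}(a) then determines the necks. Hence our map is a homeomorphism onto a neighborhood of $p$. Replacing the inequalities by non-strict ones gives closed neighborhoods, so $\bW(x)$ is regular. It has finitely many strata, each separable, so countably many charts cover it. It is therefore separable and metrizable.

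\medskip\noindent\emph{Changes of chart.}
Let $p$ now be any point lying in two charts. We show that the unknowns of the second chart, marked with primes, are smooth functions on the first chart near $p$. By Lemma \ref{lem:neck}(b) and (c), on each compact part of the domain of $p$ the joined solution is a smooth $H^2$-valued function on the first chart, once its finite necks are reparametrized. Away from the free boundary, elliptic regularity gives the same statement in every $H^m$. There we may therefore undo the reparametrizations, and translate by variable amounts, without losing smoothness. Near the free boundary neither operation is needed.

The action has negative derivative at a crossing of a regular level, so the crossing times are smooth. It follows that the $v_i'$ are smooth, and so are the $a_i'$ and $b_i'$. So are the lengths of those necks of the second chart that are finite at $p$. A neck of the second chart that is infinite at $p$ corresponds to one infinite neck of the first. Their lengths satisfy $T'=T+g$, where $g$ is a smooth function formed from crossing times and finite lengths. Thus
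\[
\rho'=\frac{\rho}{1+\rho g}
\]
is smooth as well.

\medskip\noindent\emph{Faces.}
The same construction, ending with a positive half-neck at $y$ in place of $v_{k+1}$, gives charts on $\bM(x,y)$. In either case, setting $\rho_i=0$ separates the neck at $y_i$ into two independent halves, and the resulting face of the chart is a product of two charts. The indices of the $y_i$ strictly decrease, so different $\rho_i$ define faces with different labels. Finally, $\ev$ is a boundary loop of $v_{k+1}$, so it is smooth. \qed

\end{document}
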